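\documentclass[reqno]{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CX}{\mathcal X}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}

\title{Orthogonal decomposition of definable groups via Ramsey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berarducci, Eleftheriou and Mamino showed that a group interpretable in an
o-minimal structure is a product of cohesive orthogonal subsets. We give an
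elementary proof that needs none of the structure theory of such groups. The
main step says that a group internal to a product of orthogonal sets is a
product of subsets internal to the factors. We derive it from Ramsey's theorem
in less than a page. The argument is valid in every first-order structure,
which answers a question of the same authors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that a group $G$ is built from several structures which do not
interact. It is natural to try to break $G$ into pieces, one for each
structure. Definable subgroups are too rigid for this purpose: the quotient of
two orthogonal copies of $\R$ by a generic lattice has no infinite definable
subgroup internal to either copy \cite[Example~1.2]{BM}. Berarducci,
Eleftheriou and Mamino \cite{BEM} found that, in the o-minimal setting,
definable \emph{subsets} are enough. We give short proofs of their main
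theorems. The terminology is recalled in Section~\ref{sec:orth}.

\begin{thm*}[\ref{thm:dec}]
In an arbitrary structure, let $G$ be an interpretable group internal to a
product $X_1\times\dots\times X_n$ of orthogonal definable sets. Then
$G=A_1\cdots A_n$, where each $A_i$ is a definable $X_i$-internal subset of~$G$.
\end{thm*}

For o-minimal structures this is \cite[Theorem~8.4]{BEM}, and the general case
is Question~(1) in \cite[\S10]{BEM}. The proof in \cite{BEM}, the only earlier
one known to us, starts with definably compact abelian groups, for which it uses
compact domination. It reaches all groups through one-dimensional subgroups,
central extensions and the linearity of centreless groups. It also needs the
theorem that interpretable groups are definable \cite{EPR}.

Our proof treats all groups at once. Given orthogonal sets $X,Y$ and a definable
surjection $f\colon X\times Y\to G$, we show that
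\[
f(x,y)=f(x,b)\,f(a,b)^{-1}f(a,y)
\]
for some $(a,b)$ in a fixed finite set. The idea is to take a long product of
values of $f$, and to perturb the $X$-coordinate of one factor and the
$Y$-coordinate of another. By cancellation, perturbations in different factors
satisfy the corresponding identity. Orthogonality cannot distinguish them from
perturbations in the same factor. Ramsey's theorem is the only result used.

In the second theorem, which is \cite[Theorem~8.7]{BEM}, the orthogonal sets
have to be found.

\begin{thm*}[\ref{thm:coh}]
Every group $G$ interpretable in an o-minimal structure can be written as
$G=A_1\cdots A_n$, where $A_1,\dots,A_n$ are orthogonal cohesive definable sets.
\end{thm*}

In \cite{BEM} the sets come from \cite[Theorem~3]{EPR}, a deep result which maps
$G$ injectively into a product of one-dimensional groups. We replace it by a
pigeonhole argument. From o-minimality we need only the monotonicity theorem and
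uniform finiteness.

Finally, the application in \cite[Theorem~9.2]{BEM} no longer needs
o-minimality.

\begin{thm*}[\ref{thm:loc}]
An abelian group definable in a disjoint union of infinite structures
$\CX_1,\dots,\CX_n$ is locally definably isomorphic to
$(G_1\times\dots\times G_n)/\Gamma$, with $G_i$ locally definable and definably
generated in $\CX_i$, and $\Gamma$ discrete.
\end{thm*}

\subsection*{Related work}
The closest work is \cite{BEM}. The notion of cohesiveness is due to its
authors, and so is the deduction of Theorem~\ref{thm:loc} from a decomposition.
Their Theorem~6.1 already applies orthogonality to an iterated product and
freezes coordinates at a base point. Earlier, Berarducci and Mamino \cite{BM}
and Wagner \cite{W} obtained internal normal subgroups when one of two
orthogonal sets is, respectively, superstable of finite definable rank or simple.

Several smaller ideas are borrowed. Moving two orthogonal coordinates
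independently along a homogeneous sequence occurs in \cite[\S3]{W}. The last
step of Proposition~\ref{prop:rect} is the fooling set argument of communication
complexity \cite[\S1.3]{KN}. Comparing points by local definable bijections is
familiar from \cite{PPS}. Lemma~\ref{lem:line} is a version of a result on
quotients in \cite{EPR}, and boundary points are used in a similar way in
\cite[Theorem~3.4]{BEM}. We prove all that we need from these sources.

\subsection*{Structure of the paper}
Section~\ref{sec:orth} collects definitions and their immediate consequences.
The three theorems are proved in Sections~\ref{sec:dec}, \ref{sec:coh}
and~\ref{sec:loc}, in the order stated. Section~\ref{sec:q} contains two
questions.

\subsection*{Notation}
We fix a structure $\CM$ with universe $M$, not assumed to be saturated. Except
in Section~\ref{sec:loc}, ``definable'' means definable with parameters in
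$\CM^{\mathrm{eq}}$, so interpretable groups count as definable. The power $X^0$
is a single point. As in \cite{vdD}, o-minimal structures are densely ordered
without endpoints. References to \cite{BEM} follow the arXiv numbering.

\section{Orthogonality}\label{sec:orth}

Here $\CM$ is arbitrary, and all sets are definable.

\begin{defn}\mbox{}
\begin{itemize}
\item A \textbf{box} in $X_1\times\dots\times X_n$ is a product of definable
subsets of the factors.
\item $X_1,\dots,X_n$ are \textbf{orthogonal} if, for all $k_1,\dots,k_n\in\N$,
finite unions of boxes are the only definable subsets of
$X_1^{k_1}\times\dots\times X_n^{k_n}$. Boxes are taken with respect to the $n$
factors $X_i^{k_i}$.
\item $Z$ is \textbf{internal} to $Y$, or $Y$-internal, if it is the image of
some $Y^k$ under a definable map. Two sets are \textbf{bi-internal} if each is
internal to the other.
\item $Z$ is \textbf{cohesive} if any two sets non-orthogonal to $Z$ are
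non-orthogonal to each other.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:basic}\mbox{}
\begin{enumerate}
\item Internality is transitive. If $|Y|\ge2$, the $Y$-internal sets include the
non-empty finite sets and are closed under finite products, finite unions,
definable images and non-empty definable subsets.
\item If $X_1,\dots,X_n$ are orthogonal and $U_i$ is $X_i$-internal, then
$U_1,\dots,U_n$ are orthogonal.
\item Cohesiveness passes from $Z$ to every $Z$-internal set.
\item A finite set is orthogonal to every set, and hence is cohesive.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a union of two sets, use an extra coordinate in $Y$ to choose between
the two surjections. For a subset, make the surjection constant outside the
preimage of the subset. The other assertions are clear.
(2) Pull a definable set back along a product of surjections, write the result
as a union of boxes, and take their images.
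(3) By (2), a set non-orthogonal to a $Z$-internal set is non-orthogonal to $Z$.
(4) Split a definable set into its fibres over the finite factor.
\end{proof}

We use part (1) without further mention.

\section{Decomposition (arbitrary structures)}\label{sec:dec}

In this section $\CM$ is still arbitrary. Ramsey's theorem \cite{R} states that,
if the increasing tuples of a given length from $\N$ are coloured with finitely
many colours, then all those from some infinite subset of $\N$ have the same
colour.

\begin{prop}\label{prop:rect}
Let $X,Y$ be orthogonal and let $f\colon X\times Y\to G$ be a definable
surjection onto a definable group. There is a finite set $F\subseteq X\times Y$
such that every $(x,y)\in X\times Y$ satisfies
\begin{equation}\label{eq:rect}
f(x,y)=f(x,b)\,f(a,b)^{-1}f(a,y)
\end{equation}
for some $(a,b)\in F$.
\end{prop}

\begin{proof}
Define $R\subseteq X^2\times Y^2$ by
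\[
R(x,a;y,b)\iff f(x,y)f(a,y)^{-1}=f(x,b)f(a,b)^{-1},
\]
which is a rearrangement of \eqref{eq:rect}. By orthogonality, the complement of
$R$ is a union of $k$ boxes, for some $k$. Suppose that no finite $F$ works.
Then we can recursively choose pairs $(x_j,y_j)$, $j\in\N$, such that
\begin{equation}\label{eq:bad}
R(x_j,x_i;y_j,y_i)\text{ fails whenever }i<j.
\end{equation}

Let $P\subseteq X^{k+2}\times Y^{k+2}$ be the set of tuples
$(a_0,\dots,a_k,u;b_0,\dots,b_k,v)$ with
\[
f(a_0,b_0)\cdots f(a_k,b_k)=f(u,v).
\]
Write $P$ as a finite union of boxes. For $I=(i_0<\dots<i_k)$, put
$x_I=(x_{i_0},\dots,x_{i_k})$, and define $y_I$ likewise. As $f$ is onto, there
are $u_I,v_I$ with $(x_I,u_I;y_I,v_I)\in P$. Colour $I$ by one of the boxes
containing this point. Passing to a subsequence preserves \eqref{eq:bad}, so by
Ramsey's theorem we may assume that one box contains all these points. That box
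then contains $(x_I,u_I;y_J,v_J)$ for any two increasing tuples $I$ and
$J=(j_0<\dots<j_k)$. In other words,
\begin{equation}\label{eq:mix}
f(u_I,v_J)=f(x_{i_0},y_{j_0})\cdots f(x_{i_k},y_{j_k}).
\end{equation}

Now fix $I=(1,3,\dots,2k+1)$. For $0\le l\le k$, let $I_l$ be obtained from $I$
by lowering the entry $2l+1$ to $2l$. Write $u,v$ for $u_I,v_I$, and $u_l,v_l$
for $u_{I_l},v_{I_l}$. Let
$c_l=f(x_1,y_1)f(x_3,y_3)\cdots f(x_{2l-1},y_{2l-1})$, with $c_0=1$. We compute
by \eqref{eq:mix}, cancelling the factors that come after position $l$. For
$l<m\le k$ we get
\begin{align*}
f(u,v)\,f(u_l,v)^{-1}
 &=c_l\,f(x_{2l+1},y_{2l+1})\,f(x_{2l},y_{2l+1})^{-1}\,c_l^{-1}\\
 &=f(u,v_m)\,f(u_l,v_m)^{-1},
\end{align*}
so $R(u,u_l;v,v_m)$ holds. On the other hand,
\[
f(u,v_l)\,f(u_l,v_l)^{-1}
 =c_l\,f(x_{2l+1},y_{2l})\,f(x_{2l},y_{2l})^{-1}\,c_l^{-1},
\]
so $R(u,u_l;v,v_l)$ is equivalent to $R(x_{2l+1},x_{2l};y_{2l+1},y_{2l})$, which
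fails by \eqref{eq:bad}.

Thus the complement of $R$ contains $(u,u_l;v,v_l)$ for each of the $k+1$ values
of $l$. Two of these points, with indices $l<m$, lie in the same one of its $k$
boxes. That box also contains $(u,u_l;v,v_m)$, which belongs to $R$. This is a
contradiction.
\end{proof}

\begin{thm}\label{thm:dec}
Let $X_1,\dots,X_n$ be orthogonal, and let $G$ be a definable group internal to
$X_1\times\dots\times X_n$. Then $G=A_1\cdots A_n$, where each $A_i\subseteq G$
is definable and $X_i$-internal.
\end{thm}

\begin{proof}
We may assume that $G$ is non-trivial, so that no $X_i$ is empty. We discard the
$X_i$ which are singletons, putting $A_i=\{1\}$ for them. After replacing each
$X_i$ by a power, we have a definable surjection
$f\colon X_1\times\dots\times X_n\to G$.

For each $i$, apply Proposition~\ref{prop:rect} with $X=X_i$ and
$Y=\prod_{j\ne i}X_j$ to get a finite set $F_i$. Let $E_i$ be the projection of
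$F_i$ to $X_i$, and put
\[
A_i=\{f(x,b)f(a,b)^{-1}\mid x\in X_i,\ (a,b)\in F_i\}.
\]
This set is $X_i$-internal. By \eqref{eq:rect}, for every tuple $z\in\prod_jX_j$
we have $f(z)\in A_if(z')$, where $z'$ is obtained from $z$ by replacing its
$i$-th coordinate with a suitable element of $E_i$. Doing this for
$i=1,\dots,n$ in turn gives
\[
G=A_1\cdots A_n\,f(E_1\times\dots\times E_n).
\]
The last factor is finite, so it can be absorbed into $A_n$.
\end{proof}

\begin{rem}
If $G$ has such a decomposition, then all its definable subgroups are internal
to $X_1\times\dots\times X_n$, so they have one too. This answers Question~(7)
in \cite[\S10]{BEM}.
\end{rem}

\section{Cohesive sets (o-minimal)}\label{sec:coh}

Now let $\CM$ be o-minimal, and let $\CN\succ\CM$ be sufficiently saturated. We
write $X(N)$ for the set of points of $X$ in $\CN$. Parameter sets are small, and
$\dcl$ is taken in the home sort. By Theorem~\ref{thm:dec}, it remains to make a
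given group internal to a product of orthogonal cohesive sets. We rely on the
following standard facts; see \cite[Chapter~3]{vdD} for the first two and
\cite[\S8.1]{TZ} for the third.

\begin{fact}\label{fact:std}\mbox{}
\begin{enumerate}
\item An $A$-definable function $N\to N$ is constant, or continuous and strictly
monotone, on each open interval cut out by some finite subset of $\dcl(A)$.
\item The finite members of a definable family of subsets of $M$ have bounded
size.
\item Every type over $M$ extends, over any $A\supseteq M$, to a type finitely
satisfiable in $M$.
\end{enumerate}
\end{fact}

\begin{defn}
For $a,b\in M$, write $a\sim b$ if some definable strictly monotone bijection,
from an open interval containing $a$ onto one containing $b$, sends $a$ to~$b$.
We define $\sim$ on $N$ in the same way, allowing parameters from $N$.
\end{defn}

This is an equivalence relation. For a formula $\varphi(x,y,w)$, let
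$\theta_\varphi(a,b)$ be the formula saying that $\varphi(x,y,w)$ defines such a
bijection for some $w$. In both $\CM$ and $\CN$, we have $a\sim b$ if and only
if $\theta_\varphi(a,b)$ holds for some $\varphi$.

\begin{lem}\label{lem:exch}
Let $M\subseteq A\subseteq N$ and $b_1,\dots,b_k,c\in N$. If
$c\in\dcl(Ab_1\dots b_k)\setminus\dcl(A)$, then $c\sim b_i$ for some
$b_i\notin\dcl(A)$.
\end{lem}

\begin{proof}
Take the least $i$ with $c\in\dcl(Ab_1\dots b_i)$, and put
$B=Ab_1\dots b_{i-1}$. Then $c=g(b_i)$ for a $B$-definable function $g$, and
neither $c$ nor $b_i$ lies in $\dcl(B)$. By Fact~\ref{fact:std}(1), $g$ is
continuous and strictly monotone near $b_i$.
\end{proof}

The next two lemmas express orthogonality in terms of $\sim$.

\begin{lem}\label{lem:line}
Every infinite definable set $Z$ is bi-internal with a definable subset of $M$.
\end{lem}

\begin{proof}
We first claim that, for any definable family $(P_z)_{z\in Z}$ of non-empty
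subsets of $M$, some $Z$-internal subset of $M$ meets every $P_z$. Let $D$ be the
union of the boundaries of the sets $P_z$. By Fact~\ref{fact:std}(2), $D$ is the
union of the images of finitely many partial definable functions on $Z$. Add to
$D$ one point from each of the finitely many convex components of
$M\setminus D$. The resulting set is $Z$-internal. If $P_z$ misses $D$, then it
meets one of these components, and it contains that component because it has no
boundary point there. This proves the claim.

Choose a definable surjection $p\colon S\to Z$ with $S\subseteq M^m$. Apply the
claim to the projections of the fibres of $p$ on the first coordinate. This
gives a $Z$-internal set $T_1$ such that $p$ is still onto when restricted to
$S\cap(T_1\times M^{m-1})$. Repeating this for the other coordinates, we may
assume that $S\subseteq T_1\times\dots\times T_m$ with every $T_i$ internal to
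$Z$. Then $Z$ is bi-internal with $T_1\cup\dots\cup T_m$.
\end{proof}

\begin{lem}\label{lem:crit}
Definable sets $U,V\subseteq M$ are non-orthogonal if and only if $u\sim v$ for
some interior points $u$ of $U$ and $v$ of $V$.
\end{lem}

\begin{proof}
Given such points, $U\times V$ contains the graph of a definable bijection
between intervals, and this graph is not a finite union of boxes.

Suppose that there are no such points. Then there are none in $\CN$, since for
each $\theta_\varphi$ this is a first-order statement. Let $a$ be a finite tuple
from $U(N)$, let $b\in V(N)$, and let $A\supseteq M$. We claim that
$\tp(b/A)\vdash\tp(b/Aa)$. This is clear if $b\in\dcl(A)$. Otherwise the
realizations of $\tp(b/A)$ form a convex subset of $V(N)\setminus\dcl(A)$. If an
$Aa$-definable set splits this convex set, it has a boundary point
$d\in\dcl(Aa)$ there. By Lemma~\ref{lem:exch}, $d\sim a_i$ for some coordinate
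$a_i\notin\dcl(A)$. All boundary points of $U(N)$ and $V(N)$ lie in $M$, so $a_i$
and $d$ are interior points. This contradiction proves the claim.

Applying the claim one coordinate at a time, we get
$\tp(a/M)\cup\tp(b/M)\vdash\tp(ab/M)$ for all $a\in U(N)^k$ and $b\in V(N)^l$.
Let $R\subseteq U^k\times V^l$ be definable in $\CM$. By compactness, each point
of $R(N)$ lies in an $M$-definable box contained in $R(N)$, and finitely many of
these boxes cover $R(N)$.
\end{proof}

The group operation enters through the following proposition.

\begin{prop}\label{prop:finite}
Let $G$ be a definable group and let $T\subseteq M$ be $G$-internal. Then $T$ is
a finite union of definable sets, each contained in a single $\sim$-class.
\end{prop}

\begin{proof}
It suffices to show that every $c\in T(N)$ satisfies $c\sim z$ for some
$z\in M$. Indeed, the formulas $\theta_\varphi(x,z)$ with $z\in M$ then cover
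$T(N)$, and by saturation finitely many of them do. We may assume $c\notin M$.

Replacing $G$ by a direct power, fix definable surjections $h\colon G\to T$ and
$p\colon S\to G$, where $S\subseteq M^m$. Put $q=h\circ p$ and pick $s\in S(N)$
with $q(s)=c$. By Fact~\ref{fact:std}(3), there are realizations $s_0,\dots,s_m$
of $\tp(s/M)$ such that each $\tp(s_j/Ms_0\dots s_{j-1})$ is finitely
satisfiable in $M$. Let $c_j=q(s_j)$, and let $B_j$ consist of $M$ and the
coordinates of all $s_i$ with $i\ne j$.

We have $c_j\notin\dcl(B_j)$. Otherwise
$q(s_j)=g(s_0,\dots,s_{j-1},s_{j+1},\dots,s_m)$ for some $M$-definable function
$g$. Finite satisfiability lets us replace $s_m,\dots,s_{j+1}$ in this equation,
in that order, by tuples from $M$. The right side still equals $c_j$. Replacing
also $s_j$ by a tuple from $S(M)$, we find that $c_j\in M$. This is impossible,
as $c_j$ realizes $\tp(c/M)$.

Choose $r\in S(N)$ with
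\[
p(r)=p(s_0)\,p(s_1)\cdots p(s_m).
\]
Solving for $p(s_j)$ shows that $c_j\in\dcl(B_jr)$. By Lemma~\ref{lem:exch},
each of $c_0,\dots,c_m$ is equivalent to one of the $m$ coordinates of $r$. Hence
$c_j\sim c_l$ for some $j<l$; say $\theta_\varphi(c_j,q(s_l))$ holds. Finite
satisfiability gives $z\in M$ with $\theta_\varphi(c_j,z)$. Since $c_j$ and $c$
have the same type over $M$, we conclude that $c\sim z$.
\end{proof}

\begin{thm}\label{thm:coh}
Every group $G$ interpretable in an o-minimal structure can be written as
$G=A_1\cdots A_n$, where $A_1,\dots,A_n$ are orthogonal cohesive definable sets.
\end{thm}

\begin{proof}
A finite group is itself cohesive, so let $G$ be infinite. By
Lemma~\ref{lem:line}, $G$ is bi-internal with some $T\subseteq M$. Apply
Proposition~\ref{prop:finite}, and merge the pieces that lie in the same class.
Then $T$ is the union of a finite set and of infinite definable sets
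$X_1,\dots,X_n$, where $n\ge1$ and the $X_i$ are contained in $n$ distinct
$\sim$-classes. In particular, $G$ is internal to $X_1\times\dots\times X_n$.

By Lemma~\ref{lem:crit}, each $X_i$ is orthogonal to
$X_{i+1}\cup\dots\cup X_n$. Splitting off one factor at a time, we see that
$X_1,\dots,X_n$ are orthogonal.

Each $X_i$ is cohesive. Indeed, let $U$ and $V$ be non-orthogonal to $X_i$. They
are infinite, so by Lemmas~\ref{lem:line} and~\ref{lem:basic}(2) we may assume
$U,V\subseteq M$. By Lemma~\ref{lem:crit}, both have an interior point in the
class containing $X_i$. By the same lemma, they are non-orthogonal.

Theorem~\ref{thm:dec} now gives $G=A_1\cdots A_n$ with $A_i$ internal to $X_i$.
The sets $A_i$ are orthogonal and cohesive by Lemma~\ref{lem:basic}(2) and~(3).
\end{proof}

\section{Locally definable groups}\label{sec:loc}

Let $\CX_1,\dots,\CX_n$ be arbitrary infinite structures, with universes
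$X_1,\dots,X_n$. Their disjoint union $\CM$ has the $X_i$ as its sorts, each with
its own structure and with no relations between them. By induction on formulas,
the definable subsets of $\prod_iX_i^{k_i}$ are the finite unions of boxes whose
$i$-th side is definable in $\CX_i$. In this section we do not use imaginary
sorts.

\begin{defn}
A \textbf{locally definable} set is one presented as an increasing union of a
sequence of definable sets, called its stages. A map between such sets is
locally definable if it sends each stage definably into a stage. A subset is
\textbf{discrete} if it meets each stage in a finite set. A group is locally
definable if its universe and operations are, and \textbf{definably generated}
if moreover one stage generates it.
\end{defn}

A discrete subgroup is in particular locally definable, and compatible in the
sense of \cite[\S9]{BEM}. The following proof is that of
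\cite[Theorem~9.2]{BEM}, with Theorem~\ref{thm:dec} as its input.

\begin{thm}\label{thm:loc}
Let $G$ be an abelian group definable in $\CM$. There are groups $G_i$, locally
definable and definably generated in $\CX_i$, and a locally definable surjective
homomorphism $G_1\times\dots\times G_n\to G$ with discrete kernel $\Gamma$. Thus
$G\cong(G_1\times\dots\times G_n)/\Gamma$.
\end{thm}

\begin{proof}
Say $G\subseteq\prod_iX_i^{k_i}$, and write $G=A_1\cdots A_n$ as in
Theorem~\ref{thm:dec}. Enlarging $A_i$, we may assume $1\in A_i=A_i^{-1}$. Let
$A_i^{(r)}$ be the $X_i$-internal set of products of $r$ elements of $A_i$. These
sets are the stages of a locally definable subgroup $H_i$ of $G$.

A definable map from a power of $X_i$ to $Y_i=\prod_{j\ne i}X_j^{k_j}$ has finite
image, because its graph is a finite union of boxes. So each $A_i^{(r)}$ has
finite projection to $Y_i$, and $H_i$ has countable projection. Injecting this
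countable set into $X_i$, we obtain an injection $H_i\to X_i^{k_i+1}$ which is
definable on each stage. Its image $G_i$, with the transported stages and
operations, is locally definable and definably generated in $\CX_i$.

Since $G$ is abelian, multiplication $H_1\times\dots\times H_n\to G$ is a
surjective locally definable homomorphism. By Lemma~\ref{lem:basic}(2), its
kernel meets $A_1^{(r)}\times\dots\times A_n^{(r)}$ in a finite union of boxes.
Any $n-1$ coordinates of an element of the kernel determine the remaining one,
so each box has at most one point. Hence the kernel is discrete.
\end{proof}

\section{Questions}\label{sec:q}

\begin{enumerate}
\item O-minimality is now needed only to find the cohesive sets in
Theorem~\ref{thm:coh}. Would finite dp-rank suffice?
\item For a non-abelian group $G$, does the conclusion of Theorem~\ref{thm:loc}
hold for some subgroup of finite index? Compare Question~(3) in
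\cite[\S10]{BEM}.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{BEM}
A.~Berarducci, P.~E. Eleftheriou and M.~Mamino,
\emph{Orthogonal decomposition of definable groups},
J. Symb. Log., published online 2023; arXiv:2101.00630.

\bibitem{BM}
A.~Berarducci and M.~Mamino,
\emph{Groups definable in two orthogonal sorts},
Israel J. Math. \textbf{208} (2015); arXiv:1304.1380.

\bibitem{vdD}
L.~van den Dries,
\emph{Tame topology and o-minimal structures},
Cambridge University Press, 1998.

\bibitem{EPR}
P.~E. Eleftheriou, Y.~Peterzil and J.~Ramakrishnan,
\emph{Interpretable groups are definable},
J. Math. Log. \textbf{14} (2014); arXiv:1110.6581.

\bibitem{KN}
E.~Kushilevitz and N.~Nisan,
\emph{Communication complexity},
Cambridge University Press, 1997.

\bibitem{PPS}
Y.~Peterzil, A.~Pillay and S.~Starchenko,
\emph{Definably simple groups in o-minimal structures},
Trans. Amer. Math. Soc. \textbf{352} (2000), 4397--4419.

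\bibitem{R}
F.~P. Ramsey,
\emph{On a problem of formal logic},
Proc. London Math. Soc. (2) \textbf{30} (1930), 264--286.

\bibitem{TZ}
K.~Tent and M.~Ziegler,
\emph{A course in model theory},
Cambridge University Press, 2012.

\bibitem{W}
F.~O. Wagner,
\emph{The right angle to look at orthogonal sets},
J. Symb. Log. \textbf{81} (2016); arXiv:1310.6275.

\end{thebibliography}

\end{document}
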